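\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\qq{{\mathbb{Q}}}
\newcommand\zz{{\mathbb{Z}}}
\newcommand\cc{{\mathbb{C}}}
\newcommand\ff{{\mathbb{F}}}
\newcommand\bT{{\mathbb{T}}}
\newcommand\mb{\mathbf{M}_{\textup{B}}}
\newcommand\et{{\textup{\'et}}}

\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}

\title[Jump loci and the logarithm of Frobenius]{Cohomology jump loci and the logarithm of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

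\begin{abstract}
We give a short proof of the theorem of Budur and Wang that every irreducible component of a rank one cohomology jump locus of a smooth quasi-projective variety is a subtorus translated by a torsion point. The $\ell$-adic logarithm of a Frobenius element yields a vector field tangent to the locus, and the linear independence of logarithms over a function field then reduces the theorem to a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth connected quasi-projective variety over $\cc$, and put $H=H_1(U,\zz)$. The rank one local systems on $U$ are parametrized by the algebraic group
$$\mb(U)=\homo(H,\cc^*).$$
Writing $L_\rho$ for the local system with monodromy $\rho$, one defines the \emph{cohomology jump loci}
$$\Sigma^i_k(U)=\{\rho\in\mb(U)\mid \dim H^i(U,L_\rho)\geq k\}.$$
This note contains a new proof of their structure theorem.

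\begin{theorem}[Budur--Wang \cite{bw}]\label{main}
For all $i$ and $k$, the set $\Sigma^i_k(U)$ is a finite union of torsion translates of subtori of $\mb(U)$.
\end{theorem}

The projective case is due to Simpson \cite{si}, after work of Green--Lazarsfeld \cite{gl} and Arapura \cite{ar}. The proof in \cite{bw} combines Simpson's results with the moduli space of logarithmic connections, the Gelfond--Schneider theorem, and the theorem of Dimca--Papadima \cite{dp} on components through the origin. The later treatments \cite{bw2,bw3} use criteria of Ax--Lindemann type, and also pass through the Riemann--Hilbert correspondence.

The work closest to ours is the arithmetic proof of Esnault and Kerz \cite{ek}. We take from it our starting point: the $\ell$-adic integral points of a jump locus are stable under a Galois group. Esnault and Kerz choose a Galois element that acts by scalars on the pieces of the weight filtration, which requires Bogomolov's theorem on homotheties. By rigid analytic arguments they show first that torsion points are dense in the locus, and then that the locus is linear near a suitable torsion point. They also give a shorter variant, resting on known cases of de Jong's conjecture and on the Mordell--Lang theorem for tori. Frobenius-stable subsets of formal tori are treated in \cite{ek2} and, in mixed weight, by Li \cite{li}, using the semisimplicity and the weights of Frobenius. These papers prove more than Theorem \ref{main}, and we do not reprove their further results.

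Our argument uses the Galois action only to first order. In Section \ref{field} we differentiate the iterates of a Frobenius element, and obtain an invertible linear map $A$ such that
$$A(\log\rho)\ \text{ is tangent to the jump locus at }\rho$$
for every $\ell$-adic integral point $\rho$ of the locus. The invertibility comes from the fact that a variety over a finite field has finitely many rational points. If $\rho$ is an isolated point, it follows at once that $\log\rho=0$, so $\rho$ is torsion. In Section \ref{logs} we see that an arbitrary component is hardly more difficult. Tangency is a linear relation among $1$ and the logarithms of the coordinates, with algebraic functions as coefficients. In suitable coordinates such a relation must be trivial. This produces so many tangent vectors that one dimension count gives both linearity and torsion.

Like Esnault and Kerz, we rely on the comparison between the \'etale and the classical topology. The other tools are Bertini's theorem, the generalized Jacobian of a curve, and $\ell$-adic power series. We need no moduli of connections, transcendental number theory, weights, semisimplicity or homothety theorems, rigid geometry, or results on the density of torsion points, and no special case of Theorem \ref{main} is assumed.

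The two elementary devices that we use are old. Treating the iterates of an $\ell$-adic map as a flow goes back to Skolem; see \cite{po}, and see \cite{ch} for a rigidity theorem for formal groups proved by differentiating a group action. The independence of logarithms, Lemma \ref{ost}, is a form of a theorem of Ostrowski \cite{os}, and the proof we include is the standard one from Liouville's theory of integration (compare \cite{ax,ro}). What we contribute is their application to jump loci.

\section{A vector field tangent to the jump loci}\label{field}

Fix $i$ and $k$. The space $U$ has the homotopy type of a finite CW-complex. Cellular cochains therefore give a bounded complex of finite free $\qq[H]$-modules whose specialization at $\rho:H\to E^*$ computes $H^\bullet(U,L_\rho)$, for any field $E$ of characteristic zero. By semicontinuity of the ranks of the differentials, there is a reduced closed subscheme $\Sigma\subset\spec\qq[H]$ with
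$$\Sigma(E)=\{\rho:H\to E^*\mid \dim_E H^i(U,L_\rho)\geq k\}$$
for all such $E$. In particular, $\Sigma(\cc)=\Sigma^i_k(U)$.

Let $I\subset\qq[H]$ be the ideal of $\Sigma$. For $h\in H$, write $x^h\in\qq[H]$ for the function $\rho\mapsto\rho(h)$. Each $v\in\homo(H,E)$ defines a translation-invariant derivation $\partial_v$ of $E[H]$, by $\partial_vx^h=v(h)x^h$. The Zariski tangent space at a point $\rho\in\Sigma(E)$ is then
$$T_\rho\Sigma=\{v\in\homo(H,E)\mid (\partial_vf)(\rho)=0\text{ for all }f\in I\}.$$

Now let $\ell$ be an odd prime, and let $E$ be a finite extension of $\qq_\ell$ with ring of integers $\sO$. The $\ell$-adic logarithm is a continuous homomorphism $\log:\sO^*\to E$ whose kernel is the group of roots of unity in $E$. It restricts to an isomorphism $1+\ell\sO\to\ell\sO$, with inverse $\exp$. We denote by $\Sigma(\sO)$ the set of $\rho\in\Sigma(E)$ with values in $\sO^*$. Such a point has a logarithm $\log\rho\in\homo(H,E)$. All that we need to know about $\Sigma$ is contained in the next statement.

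\begin{theorem}\label{tangent}
For every odd prime $\ell$ and every finite extension $E$ of $\qq_\ell$, there is an $E$-linear automorphism $A$ of $\homo(H,E)$ such that
$$A(\log\rho)\in T_\rho\Sigma\qquad\text{for all }\rho\in\Sigma(\sO).$$
\end{theorem}

We recall two comparison theorems for a smooth connected complex variety. By the Riemann existence theorem, its finite topological covers are algebraic, so that its \'etale fundamental group is the profinite completion of the topological one \cite[XII, 5.1 and 5.2]{sga1}. By Artin's theorem, the \'etale cohomology of a locally constant sheaf of finite abelian groups is naturally isomorphic to its cohomology in the classical topology \cite[XI, 4.4]{sga4}.

Let $\sigma$ be an automorphism of $U$ as an abstract scheme, not necessarily over $\cc$. It acts on the abelianized \'etale fundamental group, which is the profinite completion $\widehat H$ of $H$. Hence it acts on $H\otimes\zz_\ell$, and it acts by $\rho\mapsto\rho\circ\sigma$ on
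$$\homo(H,\sO^*)=\homo_{\mathrm{cont}}(\widehat H,\sO^*).$$
The following is the Galois invariance used in \cite{ek}.

\begin{lemma}\label{stable}
If $\rho\in\Sigma(\sO)$, then $\rho\circ\sigma\in\Sigma(\sO)$.
\end{lemma}

\begin{proof}
The reduction of $\rho$ modulo $\ell^m$ defines a locally constant \'etale sheaf $\sF_m$ of free $\sO/\ell^m$-modules of rank one. By Artin's theorem, its cohomology is computed by the cellular cochain complex of $\rho$ modulo $\ell^m$. These complexes consist of finite groups, so their cohomology commutes with the inverse limit over $m$. Thus
$$H^i(U,L_\rho)\cong E\otimes_\sO\varprojlim_m H^i_\et(U,\sF_m).$$
The sheaves attached to $\rho\circ\sigma$ are the $\sigma^*\sF_m$. Since $\sigma$ is an isomorphism of schemes, pull-back gives compatible $\sO$-linear isomorphisms $H^i_\et(U,\sF_m)\cong H^i_\et(U,\sigma^*\sF_m)$. Hence $H^i(U,L_\rho)\cong H^i(U,L_{\rho\circ\sigma})$.
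\end{proof}

The next lemma is well known, and follows from the theory of weights. It also has a more elementary proof.

\begin{lemma}\label{frob}
The scheme $U$ has an automorphism $\sigma$ none of whose eigenvalues on $H\otimes\qq_\ell$ is a root of unity.
\end{lemma}

\begin{proof}
We may assume $\dim U>0$. Let $U'\to U$ be the connected \'etale cover with group $H/\ell H$. Embed $U$ in a projective space, and let $C$ be its intersection with a general linear subspace of codimension $\dim U-1$. By Bertini's theorems, $C$ is a smooth curve whose preimage in the irreducible variety $U'$ is irreducible \cite[Theorem 3.3.1]{la}. So $C$ is connected and $H_1(C,\zz)$ maps onto $H/\ell H$. By Nakayama's lemma, $H_1(C,\zz_\ell)$ maps onto $H\otimes\zz_\ell$.

Let $G$ be the generalized Jacobian of the smooth completion of $C$, with modulus the reduced divisor at infinity. It is a semi-abelian variety, and there is a morphism $C\to G$ inducing an isomorphism on $H_1(-,\zz)$ \cite[Chapter V]{se}. We obtain maps
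\begin{equation}\label{maps}
\varprojlim_m G[\ell^m](\cc)=H_1(G,\zz_\ell)\xleftarrow{\ \sim\ }H_1(C,\zz_\ell)\twoheadrightarrow H\otimes\zz_\ell .
\end{equation}

Choose a finitely generated subring $R\subset\cc$, with fraction field $K$, such that the diagram $G\leftarrow C\to U$ is defined over $K$, and $G$ comes from a commutative group scheme $\sG$ of finite type over $R$ on which multiplication by $\ell$ is finite and \'etale. After inverting an element, we may assume that $R$ is normal. The group $\aut(\cc/K)$ acts compatibly on the schemes $G$, $C$ and $U$, so the maps \eqref{maps} are equivariant. The action on the left-hand term is the usual one on torsion points, since the covers $\ell^m:G\to G$ are defined over $K$.

Let $\bar R$ be the integral closure of $R$ in $\cc$, and let $\mathfrak m\subset\bar R$ be a maximal ideal. Then $R/(\mathfrak m\cap R)$ is a finite field $\ff_q$, and $\bar R/\mathfrak m=\bar\ff_q$. Since $R$ is normal, the stabilizer of $\mathfrak m$ in $\gal(\bar K/K)$ maps onto $\gal(\bar\ff_q/\ff_q)$. Lift the Frobenius $a\mapsto a^q$ to this stabilizer, and extend the lift to $\sigma\in\aut(\cc/K)$. As $\sG[\ell^m]$ is finite and \'etale over $R$, we have isomorphisms
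$$G[\ell^m](\cc)=\sG[\ell^m](\bar R)\xrightarrow{\ \sim\ }\sG[\ell^m](\bar\ff_q),$$
which carry $\sigma$ to the Frobenius. If a power $\sigma^j$ with $j\geq1$ fixed a non-zero element of $\varprojlim G[\ell^m](\cc)$, then the finite group $\sG(\ff_{q^j})$ would contain elements of arbitrarily large order. So no eigenvalue of $\sigma$ on $H_1(G,\qq_\ell)$ is a root of unity. By \eqref{maps}, the same holds on $H\otimes\qq_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Take $\sigma$ as in Lemma \ref{frob}, and let $S$ be the automorphism $v\mapsto v\circ\sigma$ of $\homo(H,E)=\homo_{\zz_\ell}(H\otimes\zz_\ell,E)$. In a basis of $\homo(H,\zz)$, it is an invertible matrix over $\zz_\ell$. We have $\log(\rho\circ\sigma)=S\log\rho$ for all $\rho\in\homo(H,\sO^*)$.

The subgroup $N=\homo(H,1+\ell\sO)$ of $\homo(H,\sO^*)$ is $\sigma$-stable and of finite index. Replacing $\sigma$ by a positive power, we may assume that it acts trivially on $\homo(H,\sO^*)/N$, and that $S\equiv1\pmod\ell$. Put
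$$A=\log S=(S-1)\Big(1-\frac{S-1}{2}+\frac{(S-1)^2}{3}-\cdots\Big).$$
The first factor is invertible over $\qq_\ell$ by Lemma \ref{frob}. The second is congruent to $1$ modulo $\ell$, because $\ell$ is odd. Hence $A$ is invertible.

Let $\rho\in\Sigma(\sO)$, and put $v=A(\log\rho)$. For every integer $m\geq1$, the character $(\rho\circ\sigma^m)/\rho$ lies in $N$, and is therefore the exponential of its logarithm:
$$\rho\circ\sigma^m=\rho\cdot\exp\big((S^m-1)\log\rho\big).$$
Let $m$ run through the powers of $\ell$, so that $m\to0$ in $\zz_\ell$. Since $S^m=\exp(mA)=1+mA+O(m^2)$, we get
$$(\rho\circ\sigma^m)(h)=\rho(h)+m\,v(h)\rho(h)+O(m^2)$$
for each $h\in H$. By linearity,
$$\lim_{m\to0}\frac{f(\rho\circ\sigma^m)-f(\rho)}{m}=(\partial_vf)(\rho)\qquad\text{for all }f\in E[H].$$
If $f\in I$, the numerator vanishes by Lemma \ref{stable}. Thus $v\in T_\rho\Sigma$.
\end{proof}

\section{Logarithms on subvarieties of tori}\label{logs}

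The variety $U$ plays no further role. Let $H$ be any finitely generated abelian group, and let $\Sigma\subset\spec\qq[H]$ be a reduced closed subscheme with ideal $I$. We keep the notation $x^h$, $\partial_v$, $T_\rho\Sigma$ and $\Sigma(\sO)$.

\begin{prop}\label{linear}
If $\Sigma$ satisfies the conclusion of Theorem \ref{tangent}, then each irreducible component of $\Sigma_{\bar\qq}$ is a torsion translate of a subtorus.
\end{prop}

We begin with the classical lemma on logarithms. Let $Z$ be a geometrically integral variety over a field $E$ of characteristic zero, with function field $F$. Let $t_1,\dots,t_n$ be local parameters at a smooth point $z\in Z(E)$. Taylor expansion at $z$ embeds $F$ in the fraction field of $E[[t]]=E[[t_1,\dots,t_n]]$. The derivations $\partial/\partial t_a$ preserve $F$, since the $dt_a$ form a basis of $\Omega^1_{F/E}$. Note also that $E$ is algebraically closed in $F$.

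\begin{lemma}\label{ost}
Let $u_1,\dots,u_r\in F^*$ be such that $u_1^{m_1}\cdots u_r^{m_r}\notin E$ for all non-zero $(m_j)\in\zz^r$. If $\lambda_1,\dots,\lambda_r\in E[[t]]$ satisfy $d\lambda_j=du_j/u_j$, then $1,\lambda_1,\dots,\lambda_r$ are linearly independent over $F$.
\end{lemma}

\begin{proof}
Otherwise there are $c_j\in F$, not all zero, such that $g=\sum c_j\lambda_j$ lies in $F$. Choose them with as few non-zero terms as possible, and scale so that one of them is $1$. For each $a$ we have
$$\sum_j\frac{\partial c_j}{\partial t_a}\lambda_j=\frac{\partial g}{\partial t_a}-\sum_j\frac{c_j}{u_j}\frac{\partial u_j}{\partial t_a}\in F.$$
The sum on the left has fewer non-zero coefficients, so all of them vanish. Thus $dc_j=0$, which means that $c_j\in E$, and
$$dg=\sum_jc_j\frac{du_j}{u_j}\qquad\text{in }\Omega^1_{F/E}.$$

Let $D$ be a prime divisor on a normal projective model of $F$. The completion of $F$ along $D$ is a Laurent series field $\kappa((s))$ with $E\subset\kappa$. Evaluate the last identity on the derivation $d/ds:F\to\kappa((s))$, and take the coefficient of $s^{-1}$. The result is
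$$\sum_jc_j\ord_D(u_j)=0.$$
As $D$ varies, these are linear equations with integer coefficients. They have the non-zero solution $(c_j)$, so they also have a non-zero solution $(m_j)\in\zz^r$. The function $\prod u_j^{m_j}$ then has no zeros or poles on a normal projective variety, and hence lies in $E$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $Z$ be an irreducible component of $\Sigma_{\bar\qq}$, of dimension $n$. Since $\Sigma_{\bar\qq}$ is reduced, it is smooth at some point $z\in Z(\bar\qq)$. Put
$$H_0=\{h\in H\mid x^h\text{ is constant on }Z\}.$$
A regular function on $Z$ with finitely many values is constant, so $H/H_0$ is torsion free. We can therefore write
$$H=H_0\oplus\zz h_1\oplus\dots\oplus\zz h_r.$$
Let $\tau$ be the character that agrees with $z$ on $H_0$ and sends each $h_j$ to $1$. Let $\bT$ be the $r$-dimensional subtorus of characters trivial on $H_0$. Then $Z\subset\tau\bT$, so $n\leq r$. It suffices to show that $n=r$ and that $\tau$ is torsion.

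Choose a number field over which $Z$ and $z$ are defined. As $H$ is finitely generated, the values of $z$ are units at all but finitely many places of this field. Let $E$ be the completion at a place where they are units, lying over an odd prime $\ell$. We now regard $Z$ as a geometrically integral variety over $E$, and we let $A$ be the automorphism of $\homo(H,E)$ given by the hypothesis.

Put $e_0=\log\tau$. Let $e_1,\dots,e_r\in\homo(H,E)$ be the homomorphisms that vanish on $H_0$ and are dual to $h_1,\dots,h_r$. If $\rho\in Z(E)$ has values in $\sO^*$, then
$$\log\rho=e_0+\sum_{j=1}^r\log\rho(h_j)\cdot e_j,$$
as one checks on $H_0$ and on each $h_j$. So for any $f\in I$, the condition $A(\log\rho)\in T_\rho\Sigma$ gives
\begin{equation}\label{relation}
(\partial_{Ae_0}f)(\rho)+\sum_{j=1}^r(\partial_{Ae_j}f)(\rho)\cdot\log\rho(h_j)=0.
\end{equation}

By the $\ell$-adic implicit function theorem, local parameters $t_1,\dots,t_n$ at $z$ identify a neighborhood of $z$ in $Z(E)$ with a ball around $0$ in $E^n$. On a small enough ball, all the characters $\rho$ have values in $\sO^*$, and the regular functions in \eqref{relation} are given by their Taylor series. The functions
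$$\lambda_j=\log u_j=\log u_j(z)+\log\big(u_j/u_j(z)\big),\qquad\text{where }u_j=x^{h_j}|_Z,$$
are also convergent power series there, and $d\lambda_j=du_j/u_j$. A convergent power series that vanishes on a ball is zero, so \eqref{relation} holds as an identity in $E[[t]]$. It is a linear relation among $1,\lambda_1,\dots,\lambda_r$ over the function field of $Z$. By the definition of $H_0$, no non-trivial monomial in the $u_j$ is constant. Lemma \ref{ost} now shows that all the coefficients $\partial_{Ae_0}f,\dots,\partial_{Ae_r}f$ vanish on $Z$, and in particular at $z$. Since $f\in I$ was arbitrary,
$$Ae_0,\ Ae_1,\ \dots,\ Ae_r\in T_z\Sigma.$$

The space $T_z\Sigma$ has dimension $n$, the map $A$ is invertible, and $e_1,\dots,e_r$ are linearly independent. Therefore
$$r\leq\dim\langle e_0,e_1,\dots,e_r\rangle\leq n\leq r.$$
It follows that $n=r$, so $Z=\tau\bT$. It also follows that $e_0$ is a linear combination of $e_1,\dots,e_r$. Since $e_0(h_j)=0$ for all $j$, this forces $\log\tau=e_0=0$. The values of $\tau$ are thus roots of unity, and $\tau$ is torsion because $H$ is finitely generated.
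\end{proof}

By Theorem \ref{tangent}, Proposition \ref{linear} applies to the scheme $\Sigma$ of Section \ref{field}. The set $\Sigma^i_k(U)=\Sigma(\cc)$ is the union of the sets of complex points of the finitely many irreducible components of $\Sigma_{\bar\qq}$. This proves Theorem \ref{main}.

\begin{thebibliography}{SGA4}

\bibitem[Ar]{ar} D. Arapura, \emph{Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves}, Bull. Amer. Math. Soc. \textbf{26} (1992), 310--314.

\bibitem[Ax]{ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[BW1]{bw} N. Budur and B. Wang, \emph{Cohomology jump loci of quasi-projective varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 227--236; arXiv:1211.3766.

\bibitem[BW2]{bw2} N. Budur and B. Wang, \emph{Cohomology jump loci of quasi-compact K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{16} (2020); arXiv:1702.02186.

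\bibitem[BW3]{bw3} N. Budur and B. Wang, \emph{Absolute sets and the Decomposition Theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1702.06267.

\bibitem[Ch]{ch} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008), 193--202.

\bibitem[DP]{dp} A. Dimca and S. Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014).

\bibitem[EK1]{ek} H. Esnault and M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math. \textbf{8} (2020); arXiv:1902.02961.

\bibitem[EK2]{ek2} H. Esnault and M. Kerz, \emph{\'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, Selecta Math. \textbf{27} (2021); arXiv:1908.08291.

\bibitem[GL]{gl} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

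\bibitem[La]{la} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Li]{li} N. Li, \emph{Mixed weight formal linearity and $\ell$-adic cohomology jump loci}, arXiv:2611.37184.

\bibitem[Os]{os} A. Ostrowski, \emph{Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies}, Acta Math. \textbf{78} (1946), 315--318.

\bibitem[Po]{po} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[Ro]{ro} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem[Se]{se} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem[SGA1]{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[SGA4]{sga4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Mathematics 305, Springer, 1973.

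\bibitem[Si]{si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{26} (1993), 361--401.

\end{thebibliography}

\end{document}
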